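\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\def\rn{{\mathbb R^n}}
\def\cf{{\mathcal F}}
\def\lip{{\mathrm{Lip}}}
\def\loc{{\mathrm{loc}}}

\begin{document}

\title{\Large\bf Uniqueness of absolute minimizers for Hamiltonians $H(x,p)$ in unbounded domains: the optimal growth at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a comparison principle for absolute minimizers of the functional $\|H(x,Du)\|_{L^\infty}$ in an arbitrary open set $U\subset\rn$. The Hamiltonian $H\ge0$ is measurable in $x$, convex in $p$, bounded for bounded $p$, and vanishes at $p=0$. For bounded $U$, this gives the theorem of Miao, Wang and Zhou without lower semicontinuity or coercivity. For unbounded $U$, under the corresponding condition on the zero set of $H$, Lipschitz absolute minimizers of growth $o(\log|x|)$ are determined by their boundary values. If $H$ is homogeneous in $p$, then growth $o(\sqrt{|x|\log\log|x|})$ suffices, and no Lipschitz bound is needed. Both rates are optimal for $n\ge3$: with $O$ in place of $o$, uniqueness fails for continuous Hamiltonians comparable to $|p|$. The proof is a maximum principle argument for the local energy.
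\end{abstract}

\tableofcontents

\section{Introduction}

Variational problems in $L^\infty$ go back to Aronsson \cite{a}. Given an open set $U\subset\rn$ and $H:U\times\rn\to[0,\infty)$, put
$$\cf(u,V)=\|H(\cdot,Du)\|_{L^\infty(V)},\qquad u\in\lip_\loc(U),\quad V\subset U\text{ open}.$$
One calls $u$ an absolute minimizer if, for every open $V\Subset U$, it minimizes $\cf(\cdot,V)$ among functions with its own boundary values. Allowing only competitors below $u$, or only above $u$, defines absolute subminimizers and superminimizers; see Section 2. The central question is whether a subminimizer $u$ and a superminimizer $v$ obey the comparison principle
\begin{equation}\label{cp}
u\le v\ \text{ on }\partial U\quad\Longrightarrow\quad u\le v\ \text{ in }U.
\end{equation}

For bounded $U$ and $H=|p|^2$ this is Jensen's theorem \cite{j}; see also \cite{pssw,as}. Convex Hamiltonians $H(p)$ were treated in \cite{jwy,acjs}, and measurable Riemannian and Finsler structures in \cite{ksz,gxy}. Miao, Wang and Zhou \cite[Theorem 1.1]{mwz} proved \eqref{cp} in bounded domains for all $H\ge0$ with the following properties.

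\smallskip
\noindent(A1) $H$ is convex in $p$ and lower semicontinuous on $\overline U\times\rn$.

\noindent(A2) $H(x,0)=0$, and a single hyperplane contains all the sets $\{p:H(x,p)=0\}$.

\noindent(A3) For $\lambda>0$ and $x\in\overline U$, one has $B(0,r_\lambda)\subset\{p:H(x,p)<\lambda\}\subset B(0,R_\lambda)$, where $0<r_\lambda\le R_\lambda<\infty$ and $r_\lambda\to\infty$ as $\lambda\to\infty$.

\smallskip
\noindent For existence, see \cite{bjw}, and \cite{lz} in the measurable case.

In unbounded domains a growth condition is necessary. For $H=|p|^2$ sublinear growth is enough for uniqueness. Crandall, Gunnarsson and Wang \cite{cgw} showed this when $\partial U$ is bounded, and Han and Wang \cite{hw} recently treated general unbounded domains. In length spaces, Peres, Schramm, Sheffield and Wilson \cite{pssw} proved uniqueness for bounded Lipschitz data, and gave a counterexample with unbounded data. We know of no such result for general $H(x,p)$.

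In this paper we remove the boundedness of $U$ from the theorem of \cite{mwz} and find the admissible growth, which is far below linear. We also weaken the assumptions on $H$ to the following.

\smallskip
\noindent(H1) $H:U\times\rn\to[0,\infty)$ is measurable in $x$ and convex in $p$, and $H(x,0)=0$.

\noindent(H2) $H$ is bounded on $U\times B(0,R)$ for every $R>0$.

\noindent(H3) $U$ contains no translate of $Z^\perp$, where $Z$ is the linear span of $\bigcup_{x\in U}\{p:H(x,p)=0\}$.

\smallskip
For bounded $U$, (H3) is the hyperplane condition in (A2). If $H>0$ for $p\ne0$, it only says that $U\ne\rn$. We call $H$ \emph{homogeneous} if, for some $k\ge1$, $H(x,sp)=s^kH(x,p)$ for all $x$, $p$ and $s\ge0$.

Given $u,v$ and $m,R>0$, write $U_{m,R}=\{x\in U: u-v>m,\ |x|<R\}$ and
$$\ell_m(R)=\sup_{U_{m,R}}\max\{|u|,|v|\},\qquad
\Lambda_m(R)=\max\{\cf(u,U_{m,R}),\cf(v,U_{m,R})\}.$$
Both are $0$ if $U_{m,R}$ is empty. Our main result is the following.

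\begin{thm}\label{main}
Let $U\subset\rn$ be open, and let $H$ satisfy (H1) and (H2). Let $u,v\in\lip_\loc(U)\cap C(\overline U)$ be an absolute subminimizer and an absolute superminimizer, respectively, with $u\le v$ on $\partial U$. Suppose that either
\begin{equation}\label{G1}
\liminf_{R\to\infty}\frac{\ell_m(R)\log(2+\Lambda_m(R))}{\log R}=0\quad\text{for all }m>0,
\end{equation}
or $H$ is homogeneous and
\begin{equation}\label{G2}
\liminf_{R\to\infty}\frac1{\log\log R}\,\sup_{1\le r\le R}\frac{\ell_m(r)^2}{r}=0\quad\text{for all }m>0.
\end{equation}
Then
\begin{equation}\label{zero}
H(x,Du)=H(x,Dv)=0\quad\text{a.e. in }\{u>v\}.
\end{equation}
If (H3) also holds, then $u\le v$ in $U$.
\end{thm}

When $U$ is bounded, $\{u-v>m\}\Subset U$ and \eqref{G1} is automatic. Thus Theorem \ref{main} contains the comparison theorem of \cite{mwz}.

\begin{cor}\label{cor}
Assume (H1)--(H3), and let $g\in C(\partial U)$. Each of the following classes contains at most one absolute minimizer $u\in C(\overline U)$ with $u=g$ on $\partial U$:

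\noindent(i) locally Lipschitz functions, if $U$ is bounded;

\noindent(ii) Lipschitz functions that are $o(\log|x|)$ at infinity;

\noindent(iii) locally Lipschitz functions that are $o(\sqrt{|x|\log\log|x|})$ at infinity, if $H$ is homogeneous.

\noindent If (A1)--(A3) also hold and $g$ is bounded and Lipschitz, then there is exactly one bounded Lipschitz absolute minimizer with boundary value $g$.
\end{cor}

As in \cite{mwz}, the uniqueness statements carry over to viscosity solutions of Aronsson's equation when $H$ is $C^2$, convex and coercive, since these are absolute minimizers by \cite{y}. The next theorem shows that the growth conditions are optimal.

\begin{thm}\label{sharp}
Let $n\ge3$ and $\epsilon>0$. There are a domain $U\ne\rn$, a Hamiltonian $H\in C(\overline U\times\rn)$ convex in $p$, and absolute minimizers $u,v\in C^\infty(U)\cap C(\overline U)$, with $u=v$ on $\partial U$ and $u>v$ in $U$, having any one of the following sets of properties.

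\noindent(i) $C^{-1}|p|\le H\le C|p|$, and $u,v$ are Lipschitz and $O(\log|x|)$.

\noindent(ii) $C^{-1}|p|\le H\le C|p|$, $H$ is homogeneous, and $u,v$ are Lipschitz and $O(\sqrt{|x|\log\log|x|})$.

\noindent(iii) $0<H\le C|p|$ for $p\ne0$, $u,v$ are bounded, and $|Du|+|Dv|=O(|x|^\epsilon)$.

\noindent For $n=2$, (ii) holds with the growth $O(\sqrt{|x|}\log|x|)$.
\end{thm}

\begin{rem}\rm
Let $n\ge3$, and let $\varphi$ be positive and nondecreasing. By Theorems \ref{main} and \ref{sharp}, uniqueness among Lipschitz functions of growth $O(\varphi(|x|))$ holds for all $U,H$ satisfying (H1)--(H3) if and only if
$$\liminf_{R\to\infty}\varphi(R)/\log R=0.$$
Uniqueness among functions of growth $O(\sqrt{|x|\varphi(|x|)})$ holds for all such $U,H$ with $H$ homogeneous if and only if
$$\liminf_{R\to\infty}\varphi(R)/\log\log R=0.$$
The examples (i) and (ii) satisfy (A1)--(A3). Example (iii) shows that the factor $\log(2+\Lambda_m)$ in \eqref{G1} is needed and has the right order.
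\end{rem}

\begin{rem}\rm
Every solution of $H(x,Du)=0$ a.e.\ is an absolute minimizer. Hence \eqref{zero} gives the exact substitute for (A2). Under (H1) and (H2), comparison holds in all bounded open subsets of $U$ if and only if none of them carries two different such solutions with the same continuous boundary values.
\end{rem}

The proof in \cite{mwz} rests on intrinsic distances, Hamilton--Jacobi flows and a patching lemma. We use instead a maximum principle argument in the spirit of Bernstein's method. We maximize a weighted maximum of the local energies of $u$ and $v$, plus an increasing function of $u-v$, minus a penalty at infinity. At the maximum point we apply Lemma \ref{slope}. This is a weak form of the increasing slope estimate of \cite{ceg,acjs,mwz}, proved here by writing down a competitor. The weights supply strictness, as the change of dependent variable does in \cite{j}. For homogeneous $H$ they are modelled on the barriers in Petrovsky's criterion for the heat equation \cite{p}, which accounts for the iterated logarithm.

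Section 3 contains the slope estimate, Section 4 the proofs of Theorem \ref{main} and Corollary \ref{cor}, and Section 5 the examples. We leave open whether \eqref{G1} and \eqref{G2} are optimal for $n=2$. There we only show that the power $1/2$ in the homogeneous case cannot be raised.

\section{Definitions and notions}

In Sections 2--4 we assume (H1) and (H2). Then $H(x,\cdot)$ is Lipschitz on bounded sets, uniformly in $x$. In particular, for each $\lambda>0$ there is $r>0$ such that
\begin{equation}\label{r}
H(x,p)\le\lambda\quad\text{for }x\in U,\ |p|\le r.
\end{equation}
Convexity and $H(x,0)=0$ give
\begin{equation}\label{conv}
H(x,\theta_1p_1+\theta_2p_2)\le\theta_1H(x,p_1)+\theta_2H(x,p_2)\quad\text{if }\theta_i\ge0,\ \theta_1+\theta_2\le1.
\end{equation}
If $H$ is homogeneous of degree one, this holds for all $\theta_1,\theta_2\ge0$.

\begin{defn}
We call $u\in\lip_\loc(U)$ an absolute subminimizer if $\cf(u,V)\le\cf(\zeta,V)$ for every open $V\Subset U$ and every $\zeta\in\lip(\overline V)$ with $\zeta\le u$ in $V$ and $\zeta=u$ on $\partial V$. Absolute superminimizers are defined with $\zeta\ge u$. An absolute minimizer is a function with both properties.
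\end{defn}

Splitting $V$ according to the sign of $\zeta-u$ shows that an absolute minimizer minimizes among all $\zeta$ with $\zeta=u$ on $\partial V$.

The \emph{slope}, or local energy, of a locally Lipschitz function $u$ is
$$Su(x)=\lim_{r\downarrow0}\cf(u,B(x,r)).$$
It is finite and upper semicontinuous. Using the countably many balls with rational centers and radii, one sees that $H(x,Du)\le Su$ a.e. Hence
\begin{equation}\label{sup}
\cf(u,V)=\sup_VSu\quad\text{for every nonempty open }V\subset U.
\end{equation}

\begin{rem}\label{sym}\rm
If $u$ is a subminimizer and $v$ a superminimizer for $H$, then $-v$ is a subminimizer and $-u$ a superminimizer for $H(x,-p)$. This change leaves $u-v$ unaltered and exchanges the two slopes.
\end{rem}

\section{Basic properties of the slope}

In this section $u$ is an absolute subminimizer, $\bar x\in U$, and $\lambda=Su(\bar x)>0$.

\begin{lem}\label{slope}
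Let $z$ be Lipschitz near $\bar x$, with $z(\bar x)=u(\bar x)$. Suppose that for some $c>0$,
\begin{equation}\label{dec}
Su\le\lambda-c(u-z)\quad\text{near }\bar x.
\end{equation}
Then $Sz(\bar x)\ge\lambda$.
\end{lem}

\begin{proof}
Suppose that $Sz(\bar x)<\lambda$, and put $z_1=z+|x-\bar x|^2$. Since $H$ is locally Lipschitz in $p$, uniformly in $x$, there is a ball $B=B(\bar x,d)\Subset U$ on which \eqref{dec} holds and $\cf(z_1,B)<\lambda$. Take $\eta\in C_c^\infty(B)$ with $0\le\eta\le1$ and $\eta=1$ on $B(\bar x,d/2)$. For $0<\epsilon<1$ set
$$\zeta=\max\{z_1-\epsilon/2,\ u-\epsilon\eta\}\quad\text{in }B.$$
We have $D\zeta=Dz_1$ a.e.\ where $\zeta=z_1-\epsilon/2$. On the remaining open set $O\subset B$,
$$\zeta=u-\epsilon\eta\quad\text{and}\quad u-z>|x-\bar x|^2+\epsilon\eta-\epsilon/2.$$
So \eqref{dec} gives, with $C$ independent of $\epsilon$,
$$H(x,D\zeta)\le\begin{cases}\lambda-c\epsilon/2&\text{a.e. in }O\cap B(\bar x,d/2),\\
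\lambda-cd^2/4+C\epsilon&\text{a.e. in }O\setminus B(\bar x,d/2).\end{cases}$$
Thus $\cf(\zeta,B)<\lambda$ for small $\epsilon$.

The open set $V=\{x\in B:\zeta<u\}$ contains $\bar x$ and lies in the support of $\eta$. Hence $\zeta=u$ on $\partial V$, and subminimality yields the contradiction $\lambda\le\cf(u,V)\le\cf(\zeta,V)<\lambda$.
\end{proof}

We will use the lemma in the following differential form.

\begin{lem}\label{test}
Let $v,\rho$ be Lipschitz near $\bar x$, with $|D\rho|\le1$. Suppose that
$$\log Su\le A(u,v,\rho)\quad\text{near }\bar x,\quad\text{with equality at }\bar x,$$
where $A$ is differentiable at $(u,v,\rho)(\bar x)$ with gradient $(-\alpha,\beta,\gamma)$, $\alpha>0$ and $\beta\ge0$. If $r$ satisfies \eqref{r}, then
\begin{equation}\label{t1}
\alpha\le\beta\max\Big\{1,\frac{Sv(\bar x)}\lambda\Big\}+\frac{|\gamma|}r.
\end{equation}
If $H$ is homogeneous of degree one, then
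\begin{equation}\label{t2}
\alpha\le\beta\,\frac{Sv(\bar x)}\lambda+\frac{|\gamma|}r.
\end{equation}
\end{lem}

\begin{proof}
Subtracting constants, we may assume that $u,v,\rho$ vanish at $\bar x$. They are Lipschitz and $e^A$ is differentiable. So for each $\delta>0$, in some neighborhood of $\bar x$,
$$Su\le\lambda\big(1-\alpha u+\beta v+\gamma\rho+\delta|x-\bar x|\big)=\lambda-\lambda\alpha(u-z),$$
where $z=\alpha^{-1}(\beta v+\gamma\rho+\delta|x-\bar x|)$. By Lemma \ref{slope}, $Sz(\bar x)\ge\lambda$.

On the other hand, $Dz=\frac\beta\alpha Dv+\theta p(x)$ a.e., with $\theta=(|\gamma|+\delta)/(\alpha r)$ and $|p(x)|\le r$. If \eqref{t1} fails, then for small $\delta$,
$$\frac\beta\alpha+\theta<1\quad\text{and}\quad\frac\beta\alpha Sv(\bar x)+\theta\lambda<\lambda.$$
Now \eqref{r} and \eqref{conv} give $Sz(\bar x)<\lambda$, a contradiction. If $H$ is homogeneous of degree one, only the second of these inequalities is needed, and it follows from the failure of \eqref{t2}.
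\end{proof}

\section{Proof of Theorem 1.1 and Corollary 1.2}

Put $w=u-v$, and suppose that \eqref{zero} fails. By \eqref{sup}, there is $x_0\in U$ with
$$4m:=w(x_0)>0,\qquad\lambda_0:=\max\{Su(x_0),Sv(x_0)\}>0.$$
Fix $\chi\in C^1(\mathbb R)$ with $\chi=0$ on $(-\infty,3m]$, $\chi=1$ on $[4m,\infty)$, and $0\le\chi'\le2/m$. For $R>4|x_0|+16$, let
$$D_R=\{x\in U:\ w(x)\ge2m,\ |x|\le R/2\}.$$
Since $w\le0$ on $\partial U$, this is a compact subset of $U_{m,R}$. At each point of $\partial D_R$, either $w=2m$ or $|x|=R/2$. We show that each of \eqref{G1} and \eqref{G2} leads to a contradiction.

\subsection{General Hamiltonians}

Write $\ell=\ell_m(R)$ and $\Lambda=\Lambda_m(R)\ge\lambda_0$, and set
$$N=1+\log(\Lambda/\lambda_0),\qquad K=2N/m,\qquad f(s)=e^{4K(s-\ell)}.$$
On $D_R$ we have $Su,Sv\le\Lambda$, and $f(u),f(-v)\in[e^{-8K\ell},1]$. Consider the upper semicontinuous function $\Phi:D_R\to[-\infty,\infty)$ given by
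$$\Phi=\max\big\{\log Su+f(u),\ \log Sv+f(-v)\big\}+N\chi(w)-\frac{4N}R|x-x_0|.$$
On $\partial D_R$, either $\chi(w)=0$ or $|x-x_0|\ge R/4$, so $\Phi\le\log\Lambda+1$ there. But
$$\Phi(x_0)>\log\lambda_0+N=\log\Lambda+1.$$
Hence $\Phi$ attains its maximum at an interior point $\bar x$. By Remark \ref{sym}, we may assume that at $\bar x$ the first entry in the braces is at least the second.

Put $\lambda=Su(\bar x)$ and $\bar f=f(u(\bar x))$. From $\Phi(\bar x)\ge\Phi(x_0)$ we get $\lambda\ge\lambda_0/e$. Thus \eqref{r} holds with some $r>0$ independent of $R$. The order of the two entries gives
$$Sv(\bar x)/\lambda\le e^{\bar f}\le1+2\bar f.$$
Near $\bar x$ we have
$$\log Su\le\Phi(\bar x)-f(u)-N\chi(u-v)+\frac{4N}R|x-x_0|,$$
with equality at $\bar x$. So Lemma \ref{test} applies with $\rho=|x-x_0|$ and
$$\beta=N\chi'(w(\bar x))\in[0,K],\qquad\alpha=4K\bar f+\beta,\qquad\gamma=4N/R.$$
By \eqref{t1},
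$$4K\bar f\le2\beta\bar f+\frac{4N}{rR}\le2K\bar f+\frac{2Km}{rR}.$$
Hence $e^{-8K\ell}\le\bar f\le m/(rR)$. In other words, for all large $R$,
$$\log\frac{rR}m\le\frac{16}m\,\ell_m(R)\Big(1+\log\frac{\Lambda_m(R)}{\lambda_0}\Big).$$
This contradicts \eqref{G1}.

\subsection{Homogeneous Hamiltonians}

If $H$ has degree $k$, then $H^{1/k}(x,\cdot)$ is the gauge of a convex set, so it is convex. It has the same sub- and superminimizers and the same zeros as $H$. We may therefore assume from the start that $k=1$ and $H\le|p|$. Then \eqref{r} holds with $r=\lambda$.

Let $\psi=\sup_{1\le r\le R}\ell_m(r)/\sqrt r$. By \eqref{G2}, we can let $R\to\infty$ along a sequence on which $\psi^2=o(\log\log R)$. Below, $R$ is a large term of this sequence. In particular, $\psi R^{-1/4}$ is as small as we wish. With $t=t(x)=|x|+\sqrt R$, we have
$$u^2\le\psi^2t\quad\text{and}\quad v^2\le\psi^2t\quad\text{on }D_R.$$

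\noindent{\it Step 1. The weight.} Set
$$N=\frac3{\lambda_0},\qquad a=\frac{24N}m,\qquad\mu=\frac{4N}{\log R},\qquad
E(s,t)=\frac m2\,e^{a(s^2/t-\psi^2)}.$$
Note that $N$ and $a$ do not depend on $R$. We compute
$$E_s=\frac{2as}tE,\qquad E_t=-\frac{as^2}{t^2}E,$$
$$E_{ss}=4a\Big(\frac1{2t}+\frac{as^2}{t^2}\Big)E,\qquad
E_{st}=-\frac st\Big(\frac{2a}t+\frac{2a^2s^2}{t^2}\Big)E.$$
Hence, for $s^2\le\psi^2t$ and $t\ge\sqrt R$,
\begin{equation}\label{E}
0<E\le\frac m2,\quad|E_s|\le\frac12,\quad|E_t|\le\frac{E_{ss}}{4a},\quad|E_{st}|\le\psi R^{-1/4}E_{ss}.
\end{equation}

\noindent{\it Step 2. The maximum point.} On $D_R$ define
\begin{gather*}
W=w+E(u,t)+E(v,t),\qquad\omega_1=1+E_s(u,t),\qquad\omega_2=1+E_s(-v,t),\\
\Phi=-\frac1{\max\{\omega_1Su,\ \omega_2Sv\}}+N\chi(W)-\mu\log\frac t{\sqrt R},
\end{gather*}
where $-1/0=-\infty$. Then $\frac12\le\omega_i\le2$, $w\le W\le w+m$, and $\Phi$ is upper semicontinuous.

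If $w=2m$, then $\chi(W)=0$. If $|x|=R/2$, then $\mu\log(t/\sqrt R)\ge N$. So $\Phi\le0$ on $\partial D_R$, whereas
$$\Phi(x_0)\ge-\frac2{\lambda_0}+N-\mu\log\Big(1+\frac{|x_0|}{\sqrt R}\Big)>0.$$
Hence $\Phi$ has a positive maximum at an interior point $\bar x$. Since $E$ is even in $s$, Remark \ref{sym} allows us to assume that
\begin{equation}\label{order}
\omega_2Sv\le\omega_1Su\quad\text{at }\bar x.
\end{equation}
Put $\lambda=Su(\bar x)$. From $\Phi(\bar x)>0$ we get $\lambda>1/(2N)$.

\smallskip
\noindent{\it Step 3. The contradiction.} Let $Q=N\chi(W)-\mu\log(t/\sqrt R)-\Phi(\bar x)$, which equals $1/(\omega_1\lambda)$ at $\bar x$. Near $\bar x$, the inequality $\Phi\le\Phi(\bar x)$ gives
$$\log Su\le-\log\omega_1-\log Q,$$
with equality at $\bar x$. The right side is a $C^1$ function of $(u,v,t)$, and $\partial_uW=\omega_1$, $\partial_vW=-\omega_2$. So Lemma \ref{test} applies with $\rho=t$ and
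\begin{gather*}
\alpha=\frac{E_{ss}(u,t)}{\omega_1}+N\chi'(W)\,\omega_1^2\lambda,\qquad
\beta=N\chi'(W)\,\omega_1\omega_2\lambda,\\
\gamma=-\frac{E_{st}(u,t)}{\omega_1}-\omega_1\lambda\Big[N\chi'(W)\big(E_t(u,t)+E_t(v,t)\big)-\frac\mu t\Big].
\end{gather*}
From now on everything is evaluated at $\bar x$. By \eqref{order}, $\beta Sv/\lambda$ is at most the second term of $\alpha$. Therefore \eqref{t2}, with $r=\lambda$, yields
\begin{equation}\label{key}
E_{ss}(u,t)\le2N|E_{st}(u,t)|+4N\chi'(W)\big(|E_t(u,t)|+|E_t(v,t)|\big)+\frac{4\mu}t.
\end{equation}

By \eqref{E}, the first term on the right is at most $E_{ss}(u,t)/4$. The second vanishes unless $w\le4m$. In that case $|u^2-v^2|/t\le8m\psi R^{-1/4}\le1/(2a)$, and so
$$|E_t(v,t)|\le2\Big(\frac{au^2}{t^2}+\frac1{2t}\Big)E(u,t)=\frac{E_{ss}(u,t)}{2a}.$$
Thus the second term is at most $\frac{8N}m\cdot\frac3{4a}E_{ss}(u,t)=E_{ss}(u,t)/4$. Now \eqref{key} gives
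$$\frac{24N}t\,e^{-a\psi^2}\le E_{ss}(u,t)\le\frac{8\mu}t=\frac{32N}{t\log R}.$$
So $\log R\le\frac43e^{a\psi^2}$, which contradicts $\psi^2=o(\log\log R)$. This proves \eqref{zero} in both cases.

\subsection{Comparison, uniqueness and existence}

\begin{proof}[End of the proof of Theorem \ref{main}]
Assume (H3), and let $m>0$ be arbitrary. Extended by zero, $(w-m)^+$ is locally Lipschitz on $\rn$. By \eqref{zero}, its gradient lies in $Z$ a.e., so it is constant on each translate of $Z^\perp$. Each translate meets $\rn\setminus U$. Hence $w\le m$, and we let $m\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Two absolute minimizers with the same boundary values satisfy \eqref{G1} in cases (i) and (ii), and \eqref{G2} in case (iii). Applying Theorem \ref{main} in both orders gives uniqueness.

For the last assertion we use the existence statement of \cite[Theorem 1.1]{mwz}; see also \cite{bjw}. It says that, under (A1)--(A3), every continuous function on the boundary of a bounded domain is the boundary value of an absolute minimizer.

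Extend $g$ to a bounded Lipschitz function on $\rn$. On each component $O$ of $U\cap B(0,j)$, let $u_j$ be the absolute minimizer with boundary value $g$, and put $u_j=g$ elsewhere. For $\epsilon>0$, use $g\pm\epsilon$ as a competitor on $O\cap\{\pm(u_j-g)>\epsilon\}$. Since $Du_j=Dg$ a.e.\ on $\{u_j=g\}$, this gives $\cf(u_j,O)\le\cf(g,U)<\infty$. By (A3), the $u_j$ are uniformly Lipschitz on $\rn$. Comparison with constants gives $|u_j|\le\sup|g|$. So a subsequence converges locally uniformly to a bounded Lipschitz function $u$ with $u=g$ on $\partial U$.

In a domain $V\Subset U$, let $\tilde u$ be the absolute minimizer with boundary value $u$. By comparison, $\sup_V|u_j-\tilde u|\le\sup_{\partial V}|u_j-u|\to0$ along the subsequence. Hence $u=\tilde u$ in $V$. As $V$ is arbitrary, $u$ is an absolute minimizer in $U$.
\end{proof}

\section{Proof of Theorem 1.3}

\subsection{A general construction}

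We verify minimality by the classical argument along characteristics, which goes back to Aronsson \cite{a}.

\begin{lem}\label{ver}
Let $H\ge0$ be continuous, and convex in $p$, and let $\phi\in C^1(U)$. Suppose that for each $x\in U$ and each sign $\pm$ there is a $C^1$ curve $\Gamma$ in $U$, starting at $x$ and contained in no compact subset of $U$, along which

\noindent(a) $H(\Gamma,D\phi(\Gamma))\ge H(x,D\phi(x))$, and

\noindent(b) $\pm\Gamma'$ is a positive multiple of a subgradient of $H(\Gamma,\cdot)$ at $D\phi(\Gamma)$.

\noindent Then $\phi$ is an absolute minimizer.
\end{lem}

\begin{proof}
Otherwise there are an open set $V\Subset U$, a function $\zeta\in\lip(\overline V)$ equal to $\phi$ on $\partial V$, and $x\in V$ with $\cf(\zeta,V)<H(x,D\phi(x))$. The Clarke gradient $\partial\zeta(x')$ is the convex hull of the limits of $D\zeta$ at $x'$, taken outside any given null set \cite[Theorem 2.5.1]{c}. So $H(x',p)\le\cf(\zeta,V)$ for $x'\in V$ and $p\in\partial\zeta(x')$.

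Follow $\Gamma$ from $x$ until it first meets $\partial V$. By the chain rule, at almost every time $(\zeta\circ\Gamma)'=p\cdot\Gamma'$ for some $p\in\partial\zeta(\Gamma)$. For the subgradient $q$ in (b), property (a) gives
$$q\cdot(p-D\phi(\Gamma))\le H(\Gamma,p)-H(\Gamma,D\phi(\Gamma))<0.$$
Hence $\pm(\phi-\zeta)$ increases strictly along $\Gamma$, up to the value $0$ on $\partial V$. Thus $\pm(\phi-\zeta)(x)<0$ for both signs, which is impossible.
\end{proof}

Let $n\ge3$. Denote the first three coordinates of $x$ by $(t,y,b)$, and put $\bar p=(p_1,p_2,p_3)$. Vectors in $\mathbb R^3$ are extended to $\rn$ by zeros. Let $P(t,y)\le\frac12$ be smooth for $t\ge t_0$, negative at $t=t_0$, and positive somewhere. Set
$$w=P(t,y)-\frac{b^2}2,\qquad u=y,\qquad v=y-w,$$
and let $U$ be a component of $\{t>t_0,\ w>0\}$. Then $u>v$ in $U$ and $u=v$ on $\partial U$. Also $P\ge0$ and $|b|\le1$ on $\overline U$.

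\begin{lem}\label{con}
Let $N(t)\ge0$ be $C^1$ and nondecreasing, and let $\nu(t,y)$ and $T(t,y)$ be continuous. Suppose that on $\overline U$,
\begin{gather}
|P_t|,|P_y|\le\tfrac18,\quad P_{yy}\le0,\quad|T|\le1,\quad TP_y\le0,\label{c1}\\
0\le\nu\le P_t-\tfrac15TP_y,\label{c2}\\
3(|P_{yy}|+|P_{yt}|)\le N\nu.\label{c3}
\end{gather}
Then $u$ and $v$ are Lipschitz absolute minimizers for some $H\in C(\overline U\times\rn)$ that is convex in $p$ and satisfies
\begin{equation}\label{Hb}
|p|/4\le H(x,p)\le|p|/4+Ce^{N(t)}|\bar p|.
\end{equation}
If $T\equiv0$, then $H$ can be chosen homogeneous of degree one.
\end{lem}

\begin{proof}
We have $Du=e_2$ and $Dv=(-P_t,1-P_y,b)$, so $|Dv|\le2$. Since $w=0$ on $\partial U$, both functions are Lipschitz on $\overline U$.

Let $k_0=1$ if $T\equiv0$, and $k_0=2$ otherwise. Put
$$G=1-k_0P_y\in[\tfrac34,\tfrac54],\qquad\xi_\pm=(-1,1,\mp\nu).$$
Then $\xi_\pm\cdot Du=1$ and $\xi_\pm\cdot Dv=1-P_y+P_t\mp b\nu$. Define the affine functions
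$$L_0(p)=1+k_0(p_2-1),\qquad L_\pm(p)=G+k_\pm\,\xi_\pm\cdot(p-Dv).$$
We claim that there are continuous $k_\pm:\overline U\to(0,\frac52]$ such that
\begin{equation}\label{L}
L_\pm(0)\le0,\qquad L_\pm(Du)\le1.
\end{equation}

If $T\equiv0$, then $\xi_\pm\cdot Dv\ge G$ by \eqref{c2}. Take $k_\pm=G/(\xi_\pm\cdot Dv)\le1$. Then $L_\pm(p)=k_\pm\xi_\pm\cdot p$, which gives \eqref{L}. In this case $L_0$ and $L_\pm$ are linear.

Otherwise take $k_\pm=2+T/2\in[\frac32,\frac52]$. By \eqref{c1} and \eqref{c2},
$$L_\pm(Du)\le1+\tfrac12TP_y+k_\pm(\nu-P_t)\le1+\big(\tfrac12-\tfrac15k_\pm\big)TP_y\le1,$$
and $L_\pm(0)\le\frac54-\frac32\big(1-\frac18-\frac1{40}\big)<0$. This proves the claim.

With the weight $\omega=e^{N(t)|b|}\ge1$, define
$$H(x,p)=\max\big\{|p|/4,\ \omega L_0(p),\ \omega L_+(p),\ \omega L_-(p)\big\}.$$
This function is continuous, convex in $p$, and homogeneous if $T\equiv0$. It satisfies \eqref{Hb} because $L_0(0),L_\pm(0)\le0$. By \eqref{L} and $L_0(Dv)=L_\pm(Dv)=G$,
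$$H(x,Du)=\omega,\qquad H(x,Dv)=\omega G.$$
The maximum is attained by $\omega L_0$ at $Du$ and at $Dv$, and by $\omega L_\pm$ at $Dv$. So $e_2$ is a positive multiple of a subgradient at both $Du$ and $Dv$. The same is true of $\xi_\pm$ at $Dv$.

We now apply Lemma \ref{ver}, following each curve for as long as it stays in $U$. For $u$, use the rays in the directions $\pm e_2$, on which $\omega$ is constant. For $v$ and the sign $+$, use the ray in the direction $e_2$. On it $\omega G$ is nondecreasing, since $P_{yy}\le0$.

For $v$ and the sign $-$, use the integral curve of $-\xi_+$ if $b\ge0$ at the starting point, and that of $-\xi_-$ if $b<0$. Along it $t'=1$, $y'=-1$ and $|b|'=\nu$. Since $k_0/G\le3$, \eqref{c3} gives
\begin{equation}\label{mono}
(\log(\omega G))'=N'(t)|b|+N\nu+\frac{k_0(P_{yy}-P_{yt})}G\ge0.
\end{equation}
Thus both $u$ and $v$ are absolute minimizers.
\end{proof}

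\subsection{The examples}

Since $0<w\le\frac12$ in $U$, the growth of $u$ and $v$ is that of $|y|$.

\begin{proof}[Proof of Theorem \ref{sharp} (ii)]
Take $t_0=e$, $\delta=\frac1{24}$, and
$$P=\delta\Big(1-\frac1{\log t}-Y\Big),\qquad Y=\frac{e^{y^2/t}}{(\log t)^2}.$$
On $\overline U$ we have $Y\le1$, so $y^2\le2t\log\log t\le t^2$. This is the asserted growth. Next,
\begin{align*}
P_y&=-\frac{2\delta y}tY,&
P_t&=\frac\delta{t(\log t)^2}+\delta Y\Big(\frac{y^2}{t^2}+\frac2{t\log t}\Big),\\
P_{yy}&=-\delta Y\Big(\frac2t+\frac{4y^2}{t^2}\Big),&
P_{yt}&=\frac{2\delta y}tY\Big(\frac{y^2}{t^2}+\frac2{t\log t}+\frac1t\Big).
\end{align*}
Hence $|P_y|\le2\delta$, $0<P_t\le3\delta$, and $|P_{yt}|\le3|P_{yy}|$. Treating $y^2\ge t$ and $y^2\le t$ separately gives $|P_{yy}|\le18P_t$. So Lemma \ref{con} applies with $T=0$, $\nu=P_t$ and $N=216$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp} (i) and (iii)]
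For (i), let $M(t)=1$. For (iii), let $M(t)=\frac\kappa{60}\log t$, where $\kappa=\epsilon/(1+\epsilon)$. In both cases $0\le M'/M\le1/(t\log t)$. Choose $t_0\ge40$ with $M(t_0)\ge1$. With $\delta=\frac18$, set
$$P=\delta\Big(1-\frac{t_0}t-\frac{\log(1+Y)}M\Big),\qquad Y=\frac{\cosh(My)}{t^2},$$
and put $T=\tanh(My)$ and $\vartheta=Y/(1+Y)$. On $\overline U$ we have $\log(1+Y)\le M$. Therefore
\begin{equation}\label{y}
|y|\le2+\frac{2\log t}M,\qquad\frac{M'}M|y|\le\frac4t.
\end{equation}
Differentiation gives $P_y=-\delta\vartheta T$ and
$$P_t=\delta\Big(\frac{t_0}{t^2}+\frac{M'}{M^2}\log(1+Y)+\frac{2\vartheta}{Mt}-\frac{M'}My\vartheta T\Big).$$
By \eqref{y}, $|P_t|\le8\delta/t\le\delta$ and $P_t\ge\delta(t_0t^{-2}-\vartheta/10)$. Moreover, $-TP_y=\delta\vartheta T^2\ge\delta(\vartheta-t^{-2})$. So \eqref{c2} holds with $\nu=\delta\vartheta/10$.

For the second derivatives, write $P_y=-\delta F(t^{-2},My)$, where $F(h,s)=h\sinh s/(1+h\cosh s)$. At $(h,s)=(t^{-2},My)$ we have $h\le Y$, and so
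$$0<F_s=\frac{Y+h^2}{(1+Y)^2}\le\vartheta,\qquad|hF_h|=\frac{h|\sinh s|}{(1+Y)^2}\le\vartheta.$$
It follows that $-\delta M\vartheta\le P_{yy}<0$ and $|P_{yt}|\le\delta\vartheta(2+4M)/t\le\delta M\vartheta$. Thus \eqref{c1} holds, and \eqref{c3} holds with $N=60M$.

When $M=1$, Lemma \ref{con} and \eqref{y} prove (i).

In case (iii), \eqref{y} shows that $u$ and $v$ are bounded, while $e^{N(t)}=t^\kappa$. Replace the first three coordinates by
$$(\tilde x_1,\tilde x_2,\tilde x_3)=t^{-\kappa}(t,y,b),$$
and keep the others. This is a diffeomorphism of the half-space $\{t>0\}$, and $t^\kappa=\tilde x_1^{\,\epsilon}$. Let $J=\partial\tilde x/\partial x$. Since $y$ and $b$ are bounded on $\overline U$, the upper left $3\times3$ block of $J$ is $O(t^{-\kappa})$ there, and its inverse is $O(t^\kappa)$.

In the new coordinates, $u$ and $v$ are absolute minimizers for $\widetilde H(\tilde x,p)=H(x,J^{\mathsf T}p)$, and their gradients are $O(|\tilde x|^\epsilon)$. By \eqref{Hb}, $0<\widetilde H\le C|p|$ for $p\ne0$. This proves (iii).
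\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp} for $n=2$]
Take $t_0=e$, $\delta=\frac1{24}$, $\varphi(t)=\sqrt t\log t$, and
$$w=P=\delta\Big(1-\frac et-\frac{y^2}{\varphi(t)^2}\Big).$$
For $t\ge e$ we have $\varphi\ge1$ and $0<\varphi'\le1$. On $\overline U$, $|y|\le\varphi(t)$, and hence
$$|P_y|\le2\delta,\quad0\le P_t\le3\delta,\quad P_{yy}<0,\quad3(|P_{yy}|+|P_{yt}|)\le\varphi^{-2}.$$
Repeat the proof of Lemma \ref{con} without the variable $b$, with $T=\nu=0$, and with the weight $\omega=\exp(1-1/\log t)\in[1,e]$. The only change is in \eqref{mono}, where $N'(t)|b|+N\nu$ is replaced by $(\log\omega)'=\varphi^{-2}$. The inequality remains valid, and the proof is complete.
\end{proof}

\begin{thebibliography}{99}

\bibitem{acjs} S. N. Armstrong, M. G. Crandall, V. Julin and C. K. Smart, Convexity criteria and uniqueness of absolutely minimizing functions. Arch. Ration. Mech. Anal. 200 (2011), 405--443.

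\bibitem{as} S. N. Armstrong and C. K. Smart, An easy proof of Jensen's theorem on the uniqueness of infinity harmonic functions. Calc. Var. Partial Differential Equations 37 (2010), 381--384.

\bibitem{a} G. Aronsson, Extension of functions satisfying Lipschitz conditions. Ark. Mat. 6 (1967), 551--561.

\bibitem{bjw} E. N. Barron, R. Jensen and C. Wang, The Euler equation and absolute minimizers of $L^\infty$ functionals. Arch. Ration. Mech. Anal. 157 (2001), 255--283.

\bibitem{c} F. H. Clarke, Optimization and Nonsmooth Analysis. Wiley, New York, 1983.

\bibitem{ceg} M. G. Crandall, L. C. Evans and R. F. Gariepy, Optimal Lipschitz extensions and the infinity Laplacian. Calc. Var. Partial Differential Equations 13 (2001), 123--139.

\bibitem{cgw} M. G. Crandall, G. Gunnarsson and P. Wang, Uniqueness of $\infty$-harmonic functions and the eikonal equation. Comm. Partial Differential Equations 32 (2007), 1587--1615.

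\bibitem{gxy} C.-Y. Guo, C.-L. Xiang and D. Yang, $L^\infty$-variational problems associated to measurable Finsler structures. arXiv:1508.02936.

\bibitem{hw} F. Han and T. Wang, Some existence and uniqueness results for infinity Laplace equations on infinite graphs. arXiv:2510.27357.

\bibitem{j} R. Jensen, Uniqueness of Lipschitz extensions: minimizing the sup norm of the gradient. Arch. Ration. Mech. Anal. 123 (1993), 51--74.

\bibitem{jwy} R. Jensen, C. Wang and Y. Yu, Uniqueness and nonuniqueness of viscosity solutions to Aronsson's equation. Arch. Ration. Mech. Anal. 190 (2008), 347--370.

\bibitem{ksz} P. Koskela, N. Shanmugalingam and Y. Zhou, Intrinsic geometry and analysis of diffusion processes and $L^\infty$-variational problems. Arch. Ration. Mech. Anal. 214 (2014), 99--142.

\bibitem{lz} J. Liu and Y. Zhou, A Rademacher type theorem for Hamiltonians $H(x,p)$ and an application to absolute minimizers. arXiv:2205.10503.

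\bibitem{mwz} Q. Miao, C. Wang and Y. Zhou, Uniqueness of absolute minimizers for $L^\infty$-functionals involving Hamiltonians $H(x,p)$. Arch. Ration. Mech. Anal. 223 (2017), 141--198. arXiv:1509.04371.

\bibitem{pssw} Y. Peres, O. Schramm, S. Sheffield and D. B. Wilson, Tug-of-war and the infinity Laplacian. J. Amer. Math. Soc. 22 (2009), 167--210.

\bibitem{p} I. Petrovsky, Zur ersten Randwertaufgabe der W\"armeleitungsgleichung. Compositio Math. 1 (1935), 383--419.

\bibitem{y} Y. Yu, $L^\infty$ variational problems and Aronsson equations. Arch. Ration. Mech. Anal. 182 (2006), 153--180.

\end{thebibliography}

\end{document}
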